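\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PB}{\mathbb{P}}
\newcommand{\BG}{\mathbb{B}}
\newcommand{\KG}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\base}{\bfx^0}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Braid Groups of Simplicial Complexes]{Linearity and Residual Properties\\
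of Braid Groups of Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We embed the pure braid group of a finite connected simplicial complex
\(X\), other than a closed surface, in a split extension of a
right-angled Artin group by a product of surface braid groups and copies
of \(\pi_1(X)\). Three consequences follow. The braid groups of \(X\)
are residually finite if and only if \(\pi_1(X)\) is. The kernel of the
strand map, which is the subject of Goldberg's exact sequence, is
residually torsion-free nilpotent for every \(X\) except \(S^2\) and
\(\RP^2\). Finally, the braid groups of all simply connected complexes
and of all planar complexes are linear, and linearity for arbitrary
complexes with linear fundamental group reduces to linearity for
surfaces. The main tools are a labelling of edge crossings by surface
braids and a finite-dimensional quotient of a reflection representation
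of infinite rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer \(n\geq2\) and a finite connected simplicial complex
\(X\) of positive dimension. Let \(F_n(X)\subseteq X^n\) be the space of
\(n\)-tuples of distinct points, with basepoint
\(\base=(x_1^0,\dots,x_n^0)\). The \emph{pure braid group} and the
\emph{braid group} of \(X\) are
\[
\PB_n(X)=\pi_1(F_n(X)),\qquad \BG_n(X)=\pi_1(F_n(X)/\mathbb S_n).
\]
Recording the homotopy class of each strand gives the \emph{strand map}
\[
\iota_\ast\colon\PB_n(X)\longrightarrow\prod_{i=1}^n\pi_1(X,x_i^0)
=\pi_1(X)^n .
\]
We call \(\KG_n(X)\coloneqq\ker\iota_\ast\) \emph{Goldberg's kernel}.
A group is \emph{linear} if it embeds in some \(\GL_d(\C)\).

\subsection{Surfaces and graphs}

For a closed aspherical surface, Goldberg~\cite{Goldberg} showed that
\(\KG_n\) is normally generated by the pure braids of a disc.
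An~\cite{An} recently determined the complexes for which such a
description holds, with a contractible subcomplex in place of the disc.
That work gives normal generators for the kernel. We are concerned with
the groups themselves, about which much more is known for surfaces and
for graphs.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item \textup{(Bigelow~\cite{Bigelow}, Krammer~\cite{Krammer})}
The Artin braid groups \(\BG_n(D^2)\) are linear.
\item \textup{(Crisp--Wiest~\cite{CW})} The braid groups of a finite
graph embed in right-angled Artin groups, and so are linear and
residually finite.
\item \textup{(Gonz\'alez-Meneses--Paris~\cite{GMP})} If \(M\) is a
closed orientable surface of positive genus, then \(\KG_n(M)\) is
residually torsion-free nilpotent, and Vassiliev invariants separate the
braids of \(M\).
\end{enumerate}
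\end{theorem}

\subsection{Three questions for complexes}

The usual tools are not available for a general complex. Forgetting a
strand is no longer a fibration, and the configuration spaces need not
be aspherical. An--Park~\cite{AP} and An~\cite{An} decompose the braid
groups into amalgams and HNN extensions. However, linearity can be lost
in an HNN extension even when both edge groups are retracts of the
vertex group~\cite{FP}. To our knowledge the following questions have
not been answered for general complexes.

\begin{question}\label{q:rf}
For which \(X\) is \(\BG_n(X)\) residually finite?
\end{question}

\begin{question}\label{q:kernel}
For which \(X\) is \(\KG_n(X)\) residually torsion-free nilpotent?
\end{question}

\begin{question}\label{q:linear}
For which \(X\) is \(\BG_n(X)\) linear?
\end{question}

\subsection{Known cases and the standing assumption}
\label{ssec:known}

The braid groups of an interval or a circle are cyclic, and Goldberg's
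kernel is trivial. The braid groups of \(S^2\) and \(\RP^2\) are linear
(see~\cite{GG}), hence residually finite.

Let \(M\) be any other closed surface. Then \(\PB_n(M)\) is an extension
of \(\pi_1(M)\) by the finitely generated, residually finite, centreless
group \(H=\PB_{n-1}(M\setminus\{\mathrm{pt}\})\). It therefore embeds in
\(\operatorname{Aut}(H)\times\pi_1(M)\), which is residually finite. We
shall use several times that a connected \(d\)-fold cover of surfaces
\(\tilde M\to M\) induces an embedding~\cite{GG}
\begin{equation}\label{eq:cover}
\BG_n(M)\hookrightarrow\BG_{dn}(\tilde M).
\end{equation}
It takes \(\KG_n(M)\) into \(\KG_{dn}(\tilde M)\), so \(\KG_n(M)\) is
residually torsion-free nilpotent for non-orientable \(M\) too.

An edge is \emph{free} if it lies in no triangle. A complex is
\emph{simple} if each vertex link is connected, or is a connected
complex together with an isolated point, or is a finite set. By
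\cite[Thm.~1.1]{AP}, every \(X\) is joined to a simple complex, its
\emph{simple model}, by a zigzag of embeddings which induce isomorphisms
on \(\BG_m\) for all \(m\geq1\). Such a zigzag also identifies
\(\pi_1\), \(\PB_n\) and \(\KG_n\). The model of \cite[\S2.2]{An} either
equals \(X\) or has a free edge, so it is a closed surface only when
\(X\) is. Hence nothing is lost by the following convention.

\begin{assumption}[Standing assumption]\label{ass:standing}
From Section~\ref{sec:prelim} onwards, \(X\) is simple and is not an
interval, a circle or a closed surface.
\end{assumption}

\subsection{Main results}

For a possibly infinite graph \(\sfG\), write \(A(\sfG)\) and
\(W(\sfG)\) for the right-angled Artin and Coxeter groups in which
adjacent vertices commute. A \emph{surface piece} of a simple complex
is, roughly, a surface attached to the rest of the complex only at
boundary points (Definition~\ref{def:pieces}).

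\begin{theorem}[Embedding; Theorem~\ref{thm:embedding}]
\label{thm:main-embedding}
Let \(X\) be as in Assumption~\ref{ass:standing}. There are compact
surfaces with boundary \(S_1,\dots,S_r\), one for each surface piece of
\(X\), and an explicit graph \(\sfG\) with an action of
\[
Q=\pi_1(X)^n\times\PB_n(S_1)\times\dots\times\PB_n(S_r),
\]
such that \(\PB_n(X)\) embeds in \(A(\sfG)\rtimes Q\) and in
\(W(\sfG)\rtimes Q\), compatibly with the strand map.
\end{theorem}

The graph \(\sfG\) is usually infinite, and such semidirect products can
fail to be residually finite even when \(Q\) is. Here the edges of
\(\sfG\) are defined by commutation in \(Q\), and this allows us to
answer Questions~\ref{q:rf} and~\ref{q:kernel}.

\begin{theorem}[Residual finiteness]\label{thm:main-rf}
For every finite connected complex \(X\), the group \(\BG_n(X)\) is
residually finite if and only if \(\pi_1(X)\) is.
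\end{theorem}

\begin{theorem}[Goldberg's kernel]\label{thm:main-kernel}
For every finite connected complex \(X\not\cong S^2,\RP^2\), the group
\(\KG_n(X)\) is residually torsion-free nilpotent. In particular, it is
bi-orderable.
\end{theorem}

Theorem~\ref{thm:main-kernel} has no hypothesis on \(\pi_1(X)\), which
may be any finitely presented group. The two exclusions are necessary,
since for \(n\geq3\) the full twist is a non-trivial torsion element of
both kernels. It follows that finite type invariants separate braids on
all other complexes (Corollary~\ref{cor:vassiliev}).

For Question~\ref{q:linear}, cut a simple complex at an interior point
of each separating free edge, and call the resulting compact parts its
\emph{blocks}. The complex is \emph{flat} if the surface of each surface
piece lies in a block which embeds piecewise linearly in \(\RP^2\).
Nothing is required of the other blocks.

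\begin{theorem}[Linearity]\label{thm:main-linear}
If \(X\) is simply connected or planar, then \(\BG_n(X)\) is linear.
More generally, if \(X\) satisfies Assumption~\ref{ass:standing} and is
flat, then \(\BG_n(X)\) is linear if and only if \(\pi_1(X)\) is.
\end{theorem}

This contains the linearity statements of Theorem~\ref{thm:classical}(i)
and~(ii); the proof uses the first. We do not settle the linearity of
surface braid groups in positive genus. We do show that it is all that
remains of Question~\ref{q:linear}.

\begin{theorem}[Reduction to surfaces]\label{thm:main-reduction}
For each \(n\), the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item \(\BG_n(S)\) is linear for every compact surface \(S\) with
non-empty boundary;
\item for every finite connected complex \(X\) other than a closed
surface, \(\BG_n(X)\) is linear if and only if \(\pi_1(X)\) is.
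\end{enumerate}
\end{theorem}

\subsection{Techniques and organisation}

Section~\ref{sec:prelim} cuts \(X\) into pieces and constructs
\emph{screens}. These are auxiliary surfaces to which each strand is
sent by a map of its own, so they exist even when \(X\) embeds in no
surface. In Section~\ref{sec:embedding} a braid is recorded by the
sequence of its crossings of free edges, each crossing being labelled by
a braid of the screens. Reading such a record in a right-angled Artin
group is the idea of Crisp--Wiest~\cite{CW} and Haglund--Wise~\cite{HW},
extended to graph products by Genevois~\cite{Genevois}. Crossing records
for complexes appear in \cite[\S5.5]{An}. The surface braid labels are
what make the record faithful.

Section~\ref{sec:residual} deduces the residual properties. The argument
for residual finiteness is an instance of a general principle for
graph-wreath products; see Needham~\cite{Needham}.

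Section~\ref{sec:linear} treats linearity. Graph products of linear
groups over finite graphs were treated by
Berlai--de la Nuez Gonz\'alez~\cite{BN}. Koberda~\cite{Koberda} obtains
faithful representations of right-angled Artin groups on countable
graphs from bilinear forms of finite rank, with an independent parameter
for each vertex. Those representations are not equivariant. To represent
the semidirect product we build an invariant form from traces and use
the reflection representations of Tits and Vinberg.

\section{Preliminaries}\label{sec:prelim}

Paths are composed from left to right, and \(\simeq\) denotes homotopy
relative to the endpoints. For \(I\subseteq\{1,\dots,n\}\), we write
\(F_I(Y)\) for the space of configurations in \(Y\) labelled by \(I\).

\subsection{Pieces and junctions}

Choose pairwise disjoint small closed stars in the one-dimensional part
of \(X\): one around each vertex whose link consists of three or more
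points, and one with two legs in the interior of each free edge. We call
these stars \emph{junctions}, and the tips of their legs \emph{gates}.
An \emph{open junction} is a junction without its gates. The \emph{outer
half} of a leg is the closed half containing its gate.

A \emph{piece} is a component of the complement of the open junctions.
Every gate is a free end of a piece. Since \(X\) is simple, a piece is
either an arc, or a complex \(\Sigma\) of dimension at least two with
connected vertex links, together with pendant arcs attached at distinct
points.

\begin{definition}\label{def:pieces}
A piece of the second kind is a \emph{surface piece} if \(\Sigma\) is a
surface and all the pendant arcs are attached to \(\partial\Sigma\).
Otherwise it is a \emph{solid piece}.
\end{definition}

By Assumption~\ref{ass:standing}, the surface of a surface piece has
non-empty boundary. So \(\pi_1(X)\) is the free product of a free group
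and the fundamental groups of the solid pieces. We need one known fact
about each kind of piece.

\begin{proposition}\label{prop:pieces}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item \textup{(\cite[Cor.~3.25]{An}, following~\cite{AP})} For a solid
piece \(N\), the inclusion \(F_I(N)\to N^I\) is an isomorphism on
\(\pi_1\).
\item \textup{(Paris--Rolfsen~\cite[\S2]{PR})} Let \(\Sigma\) be a
compact connected subsurface in the interior of a compact connected
surface \(S\). If every component of \(S\setminus\Sigma\) meets
\(\partial S\), then \(F_I(\Sigma)\to F_I(S)\) is \(\pi_1\)-injective.
\end{enumerate}
\end{proposition}

Moreover, for a surface piece \(N\), the inclusion
\(F_I(\Sigma)\to F_I(N)\) is a homotopy equivalence, because an isotopy
of embeddings pulls the pendant arcs into \(\Sigma\).

\begin{lemma}\label{lem:converse}
If \(\PB_n(X)\) is residually finite, or linear, then so is
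\(\pi_1(X)\).
\end{lemma}

\begin{proof}
The space \(F_n(X)\) is connected, as \(X\) contains a tripod. For a
solid piece \(N\), the composite
\(\pi_1(N)^n\cong\PB_n(N)\to\PB_n(X)\to\pi_1(X)^n\) is injective, so
\(\pi_1(N)\) embeds in \(\PB_n(X)\). Both properties pass to free
products of finitely generated groups, by the classical theorems of
Gruenberg and Nisnevich.
\end{proof}

\subsection{Screens}

\begin{definition}\label{def:screen}
A \emph{screen} for a surface piece \(N\) is a compact connected surface
\(S\) with non-empty boundary, together with continuous maps
\(\varphi_1,\dots,\varphi_n\colon X\to S\), satisfying the following.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
\item \(\varphi_i(x)\neq\varphi_j(y)\) whenever \(i\neq j\) and
\(x\neq y\).
\item For every \(I\), the resulting map
\(\prod_{i\in I}\varphi_i\colon F_I(N)\to F_I(S)\) is
\(\pi_1\)-injective.
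\item For every gate \(g\) of \(X\), the map \(\varphi_i\) sends the
outer half of the leg at \(g\) to one point \(p_{i,g}\in\partial S\).
\item The boundary circle \(C_{i,g}\) through \(p_{i,g}\) misses
\(\varphi_j(X)\) for all \(j\neq i\). For a chosen orientation of this
circle, there is \(\omega_{i,g}\in H^1(S;\Z)\) with
\(\omega_{i,g}(C_{i,g})=1\) and \(\varphi_i^\ast\omega_{i,g}=0\).
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:screens}
Every surface piece has a screen. If \(X\) is flat, the screen can be
chosen to embed in \(\RP^2\).
\end{lemma}

\begin{proof}
Let \(\Sigma\) be the surface of the piece \(N\). If \(X=\Sigma\), take
\(S=\Sigma\) and the identity maps. Assume that \(X\neq\Sigma\).

\emph{Step 1: arranging \textup{(S1)} and \textup{(S2)}.}
In the general case, let \(B\) consist of \(\Sigma\) and the first half
of each of its pendant arcs. Form \(Y\) from \(B\) by adding vertices
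\(o_1,\dots,o_n\) and joining each of them to each free end of \(B\).
Let \(\psi_i\colon X\to Y\) be the identity on \(B\), stretch a short
arc beyond each free end over the edge leading to \(o_i\), and send the
rest of \(X\) to \(o_i\).

In the flat case, let \(B\) instead be the block containing \(\Sigma\),
with the cut points chosen outside the junctions. Form \(Y\) by
attaching \(n\) new pendant edges at each cut point. Let \(\psi_i\) be
the identity on \(B\), stretch a short arc beyond each cut point over
the \(i\)-th new edge there, and send the rest of that component of
\(X\setminus B\) to the far end of this edge.

In both cases \(\psi_i(X)\cap\psi_j(X)=B\) for \(i\neq j\), and
\(\psi_i^{-1}(B)=B\). So the \(\psi_i\) satisfy (S1). The complex \(Y\)
lies in the interior of a compact connected surface \(S'\): in the
general case thicken its edges to bands, and in the flat case take a
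regular neighbourhood in \(\RP^2\). After deleting small open discs
disjoint from \(Y\), we may assume that every component of
\(S'\setminus\Sigma\) meets \(\partial S'\). As each \(\psi_i\) is the
identity on \(\Sigma\), Proposition~\ref{prop:pieces}(ii) gives (S2).

\emph{Step 2: arranging \textup{(S3)}.}
A junction outside \(B\) is already sent to a point. For each gate \(g\)
in \(B\), choose an arc \(\alpha_g\) extending the outer half of its leg
slightly at both ends. Take \(n\) arcs of \(S'\) close to \(\alpha_g\),
with the same endpoints and with disjoint interiors. Replace
\(\psi_i|_{\alpha_g}\) by a monotone map onto the \(i\)-th arc which
collapses exactly the outer half of the leg, and call the resulting maps
\(\varphi_i\). They are joined to the \(\psi_i\) through families
satisfying (S1), so (S2) persists.

Near each point \(p_{i,g}=\varphi_i(g)\), the union of the images is
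one-dimensional. Delete a small open disc which misses all the images
and has \(p_{i,g}\) on its boundary. The new surface \(S''\) satisfies
(S3). It also satisfies (S2), because the composite with
\(F_I(S'')\to F_I(S')\) is \(\pi_1\)-injective.

\emph{Step 3: arranging \textup{(S4)}.}
The point \(p_{i,g}\) has more than one preimage under \(\varphi_i\), so
by (S1) it is not in \(\varphi_j(X)\) for \(j\neq i\). At each of these
finitely many points attach an untwisted band to \(\partial S''\), with
one foot just to each side of the point. In the resulting surface \(S\),
the point lies on a small new boundary circle which misses
\(\varphi_j(X)\) for \(j\neq i\). Let \(\omega_{i,g}\) count
intersections with the cocore of the band. Then (S4) holds.

Capping off the new circles gives a surface which is \(S''\) with discs
attached along boundary arcs. Hence \(F_I(S'')\to F_I(S)\) is
\(\pi_1\)-injective, and \(S\) is homeomorphic to \(S''\) with some open
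discs removed. In the flat case it therefore embeds in \(\RP^2\).
\end{proof}

Let \(S\) be a screen. By Fadell--Neuwirth~\cite{FN}, the kernel \(L_i\)
of the homomorphism \(\PB_n(S)\to\PB_{n-1}(S)\) forgetting strand \(i\)
is free, and \(\PB_n(S)\) is an iterated semidirect product of finitely
generated free groups.

Consider a configuration whose \(i\)-th point is \(p_{i,g}\) and whose
other points avoid \(C_{i,g}\). Let \(\zeta_{i,g}\in L_i\) be the loop
at this configuration in which strand \(i\) runs once round \(C_{i,g}\)
and the others stay fixed. Such configurations form a connected space,
so the conjugacy class of \(\zeta_{i,g}\) is well defined. Evaluating
\(\omega_{i,g}\) on strand \(i\) gives a homomorphism
\(\PB_n(S)\to\Z\), which we denote by the same symbol.

\begin{lemma}\label{lem:centraliser}
Let \(z\) be conjugate to \(\zeta_{i,g}\). If \(y\in L_i\) commutes with
\(z\) and \(\omega_{i,g}(y)=0\), then \(y=1\).
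\end{lemma}

\begin{proof}
The commuting elements \(y\) and \(z\) of the free group \(L_i\)
generate a cyclic group. Since \(\omega_{i,g}(z)=1\), the homomorphism
\(\omega_{i,g}\) is injective on this group.
\end{proof}

\section{The embedding theorem}\label{sec:embedding}

Choose screens \(S_1,\dots,S_r\), one for each surface piece. By (S1)
they give a map \(\Phi\colon F_n(X)\to\prod_kF_n(S_k)\). Put
\[
P=\prod_{k=1}^r\PB_n(S_k),\qquad Q=\pi_1(X)^n\times P,\qquad
q=(\iota_\ast,\Phi_\ast)\colon\PB_n(X)\longrightarrow Q .
\]
In this section \(\zeta_{i,g}\) denotes the tuple formed by the loops
\(\zeta_{i,g}\) of all the screens.

\subsection{The graph of labels}

\begin{definition}\label{def:labels}
A \emph{label} of \emph{type} \((i,g)\) is a triple \((i,\tilde g,z)\).
Here \(\tilde g\) is a lift of the gate \(g\) to the universal cover of
\((X,x_i^0)\), and \(z\in P\) lies in the conjugacy class of
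\(\zeta_{i,g}\). Types \((i,g)\) and \((j,h)\) are \emph{independent} if
\(i\neq j\) and the gates \(g,h\) belong to different junctions.

The graph \(\sfG\) has the labels as vertices. Two labels
\((i,\tilde g,z)\) and \((j,\tilde h,z')\) are adjacent if their types
are independent and \(zz'=z'z\). The group \(Q\) acts on \(\sfG\) by
\[
(\gamma_1,\dots,\gamma_n,u)\cdot(i,\tilde g,z)
=(i,\gamma_i\tilde g,uzu^{-1}).
\]
\end{definition}

Let \(\gamma\) be a path in \(F_n(X)\) from \(\base\) to a configuration
whose \(i\)-th point lies in the outer half of the leg at \(g\). The
lift of its \(i\)-th strand ends in a leg with some gate \(\tilde g\).
By (S3) and (S4) we may define
\begin{equation}\label{eq:label}
\ell_{i,g}(\gamma)\coloneqq
\bigl(i,\ \tilde g,\ \Phi(\gamma)\,\zeta_{i,g}\,\Phi(\gamma)^{-1}\bigr).
\end{equation}
This label does not change when \(\gamma\) is prolonged by a path along
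which strand \(i\) stays in that half of the leg. Indeed, in each screen
strand \(i\) then rests at \(p_{i,g}\), while the other strands avoid
\(C_{i,g}\). For \(\beta\in\PB_n(X)\) we have
\(\ell_{i,g}(\beta\gamma)=q(\beta)\cdot\ell_{i,g}(\gamma)\).

\subsection{The crossing homomorphism}

Let \(F\subseteq F_n(X)\) consist of the configurations with at most one
point in each open junction. The inclusion is a homotopy equivalence:
near each centre, expand the legs radially until the second nearest
point has left the open junction (see \cite[proof of Prop.~3.1]{An}, and
\cite{Sw} for graphs).

A configuration is \emph{idle} if each of its points lies in a piece or
at the centre of a junction. A path of such configurations is an
\emph{idle path}. We take \(\base\) to be idle, with no point at a gate.
A \emph{passage} of type \((i,g)\) is a path between idle configurations
in which strand \(i\) traverses the leg at \(g\), in either direction,
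while the other strands stay fixed outside that closed junction.

Every element of \(\PB_n(X)\) is represented by a product
\begin{equation}\label{eq:word}
p_0\,e_1\,p_1\cdots e_m\,p_m
\end{equation}
of idle paths \(p_k\) and passages \(e_k\). To see this, choose a
piecewise linear loop whose strands meet the centres one at a time and
at finitely many times, and push all the remaining motion radially out
of the junctions.

The locus in \(F\) where strand \(i\) lies in the open leg at \(g\) is
open. It is the product of that open leg with the space of positions of
the other strands, which are all outside the open junction. A
\emph{wall} is a component of the preimage of such a locus in the
universal cover \(\tilde F\). Formula~\eqref{eq:label} assigns a label
to each wall.

Suppose that two distinct walls meet. Then their types \((i,g)\) and
\((j,h)\) are independent, and they have a common point at which both
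strands lie in the outer halves of their legs. There the loops
\(\zeta_{i,g}\) and \(\zeta_{j,h}\) commute, since they move different
strands round disjoint circles. So the two labels are adjacent.

It follows that the positions of the strands along the legs define a
continuous map from \(\tilde F\) to the Salvetti complex of \(A(\sfG)\),
which has a circle for each vertex and a torus for each clique. This map
is equivariant with respect to \(q\), and it sends idle configurations
to the base vertex. The lift of a loop \(\beta\) thus determines an
element \(w(\beta)\in A(\sfG)\), and
\[
\Psi\colon\PB_n(X)\longrightarrow A(\sfG)\rtimes Q,\qquad
\Psi(\beta)=\bigl(w(\beta),q(\beta)\bigr),
\]
is a homomorphism. For the loop~\eqref{eq:word} we have
\(w(\beta)=v_1^{\pm1}\cdots v_m^{\pm1}\), where \(v_k\) is the label of
the wall crossed by \(e_k\). It can be computed from~\eqref{eq:label} at
the gate end of \(e_k\).

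\subsection{Motions between consecutive passages}

\begin{lemma}\label{lem:idle}
An idle loop whose images under \(\Phi\) and in \(X^n\) are
null-homotopic is null-homotopic through idle loops.
\end{lemma}

\begin{proof}
The space of idle configurations is a disjoint union of products
\(\prod_NF_{I_N}(N)\) over the pieces \(N\). Forget the strands outside
\(I_N\). The \(N\)-component of the loop is then trivial by (S2) if
\(N\) is a surface piece. If \(N\) is solid, it is trivial by
Proposition~\ref{prop:pieces}(i) and the injectivity of
\(\pi_1(N)\to\pi_1(X)\). If \(N\) is an arc, the components of
\(F_{I_N}(N)\) are contractible.
\end{proof}

In the next two lemmas, \(\gamma\) is a path from \(\base\) to the start
of an idle path \(p\). Suppose that strand \(i\) starts at the gate
\(g\), and that no other strand visits \(g\) during \(p\). Holding
strand \(i\) at \(g\), and moving the others as in \(p\), gives an idle
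path which we denote by \(p^{[i]}\).

\begin{lemma}[Equal labels]\label{lem:equal}
Suppose in addition that strand \(i\) ends at \(g\), and that
\(\ell_{i,g}(\gamma)=\ell_{i,g}(\gamma p)\). Then \(p\simeq p^{[i]}\)
through idle paths.
\end{lemma}

\begin{proof}
Consider the loop \(y=p\,(p^{[i]})^{-1}\). Each strand other than \(i\)
follows a path and retraces it. Strand \(i\) is null-homotopic in \(X\),
because the two lifts of \(g\) agree. Hence \(y\) is trivial in \(X^n\).

Now fix a screen. The image of \(y\) lies in \(L_i\), as \(p\) and
\(p^{[i]}\) agree off strand \(i\). It commutes with \(\zeta_{i,g}\),
because the labels of \(\gamma\), \(\gamma p\) and \(\gamma p^{[i]}\)
coincide. It is killed by \(\omega_{i,g}\), because
\(\varphi_i^\ast\omega_{i,g}=0\). So it is trivial by
Lemma~\ref{lem:centraliser}, and Lemma~\ref{lem:idle} applies.
\end{proof}

\begin{lemma}[Adjacent labels]\label{lem:adjacent}
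Suppose that strand \(i\) starts at \(g\) and strand \(j\) ends at
\(h\). Suppose also that only strand \(i\) visits \(g\), that only
strand \(j\) visits \(h\), and that \(\ell_{i,g}(\gamma)\) is adjacent
to \(\ell_{j,h}(\gamma p)\). Put \(p'=p^{[i]}\), \(d=(p')^{-1}p\) and
\(p''=d^{[j]}\). Then \(p\simeq p'p''\) through idle paths.
\end{lemma}

\begin{proof}
Strand \(j\) is at \(h\) at both ends of \(d\), and no other strand
visits \(h\). By Lemma~\ref{lem:equal} it is enough to show that
\(\ell_{j,h}(\gamma p')=\ell_{j,h}(\gamma p)\). The lifts of \(h\)
agree, since strand \(j\) moves identically in \(p\) and \(p'\).

Fix a screen, and consider there the two loops
\[
z=\Phi(p)\,\zeta_{j,h}\,\Phi(p)^{-1},\qquad
z'=\Phi(p')\,\zeta_{j,h}\,\Phi(p')^{-1}.
\]
The loop \(z\) commutes with \(\zeta_{i,g}\) by the adjacency
hypothesis. So does \(z'\), because throughout \(z'\) strand \(i\) rests
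at \(p_{i,g}\) and the others avoid \(C_{i,g}\). The two loops agree off
strand \(i\), so \(z^{-1}z'\in L_i\). In each of them strand \(i\) is
null-homotopic, so \(\omega_{i,g}(z^{-1}z')=0\). By
Lemma~\ref{lem:centraliser}, \(z=z'\).
\end{proof}

\subsection{Injectivity}

\begin{theorem}\label{thm:embedding}
The composite
\[
\PB_n(X)\xrightarrow{\ \Psi\ }A(\sfG)\rtimes Q
\longrightarrow W(\sfG)\rtimes Q
\]
is injective. In particular, \(\Psi\) is injective.
\end{theorem}

\begin{proof}
Let \(\beta\) lie in the kernel, and write it in the
form~\eqref{eq:word} with \(m\) minimal. If \(m=0\), then \(\beta=1\) by
Lemma~\ref{lem:idle}. Suppose that \(m>0\).

We describe two operations on a subpath \(e\,p\,e'\), where \(e\) and
\(e'\) are consecutive passages of types \((i,g)\) and \((j,h)\). Before
each operation, push the strands slightly into their pieces, so that a
strand touches a gate only at an end of one of its own passages. This
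changes no label. Then, during \(p\), no strand other than \(i\) meets
the closed junction of \(g\) unless \(h\) is also a gate of that
junction, and likewise with the roles exchanged.

\emph{Step 1: passages with adjacent labels can be interchanged.}
We have \(p\simeq p'p''\), where strand \(i\) is stationary along \(p'\)
and strand \(j\) is stationary along \(p''\). Indeed, if \(e\) ends at a
centre, take \(p'=p\) and \(p''\) constant. If \(e'\) starts at a
centre, take \(p'\) constant and \(p''=p\). Otherwise apply
Lemma~\ref{lem:adjacent}.

The junctions of \(g\) and \(h\) are different. So the strands other
than \(i\) avoid the first during \(p'\), and the strands other than
\(j\) avoid the second during \(p''\). We may therefore postpone \(e\)
until after \(p'\), and advance \(e'\) to before \(p''\). The two
passages are now successive, and they move different strands in disjoint
junctions, so they can be performed in the opposite order. All these
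homotopies take place in \(F\), and each passage continues to cross the
same wall. Thus the two labels are interchanged, and all the others are
unaffected.

\emph{Step 2: passages with equal labels cancel.}
Here \((j,h)=(i,g)\). If \(e\) ends at the centre, then strand \(i\) is
stationary during \(p\). If \(e\) ends at \(g\), then \(e'\) starts at
\(g\), and Lemma~\ref{lem:equal} lets us assume the same. In either case
\(e'\) traverses the leg in the direction opposite to \(e\), and no
other strand meets the junction. So \(e\,p\,e'\) is homotopic to an idle
path.

\emph{Step 3: conclusion.}
The word \(v_1\cdots v_m\) is trivial in \(W(\sfG)\). By Tits's solution
of the word problem \cite[\S3.3]{BB}, there are \(k<l\) such that
\(v_k=v_l\) and every letter between them is adjacent to \(v_k\). Step~1
makes these two passages consecutive, and Step~2 removes them. This
contradicts the minimality of \(m\).
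\end{proof}

\section{Residual properties}\label{sec:residual}

We use throughout that a full subgraph \(T\) of a graph \(\sfG\) gives
embeddings \(A(T)\hookrightarrow A(\sfG)\) and
\(W(T)\hookrightarrow W(\sfG)\).

\subsection{Residual finiteness}

\begin{proof}[Proof of Theorem~\ref{thm:main-rf}]
By Section~\ref{ssec:known} we may adopt Assumption~\ref{ass:standing},
and Lemma~\ref{lem:converse} gives one implication. Suppose that
\(\pi_1(X)\) is residually finite. The group \(P\) is residually finite
by Mal'cev's theorem on split extensions, and hence so is \(Q\). As
\(\PB_n(X)\) has finite index in \(\BG_n(X)\), it suffices to prove that
\(W(\sfG)\rtimes Q\) is residually finite.

Elements outside \(W(\sfG)\) are detected in \(Q\). Let
\(1\neq a\in W(T)\), where \(T\subseteq\sfG\) is a finite full subgraph.
Given finite-index normal subgroups \(M_i\leq\pi_1(X,x_i^0)\) and
\(M\leq P\), let \(\bar Q\) be the corresponding quotient of \(Q\). Let
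\(\bar\sfG\) be the finite graph with vertices \((i,M_i\tilde g,zM)\),
two of which are adjacent when their types are independent and their
last entries commute in \(P/M\). The natural map \(\sfG\to\bar\sfG\)
induces a homomorphism
\[
W(\sfG)\rtimes Q\longrightarrow W(\bar\sfG)\rtimes\bar Q .
\]
Choose the subgroups so that the vertices of \(T\) remain distinct and
their non-commuting last entries still fail to commute. Then \(T\) is a
full subgraph of \(\bar\sfG\), and \(a\) survives. The target is a
finite extension of a finitely generated Coxeter group, so it is
residually finite.
\end{proof}

\subsection{Goldberg's kernel}

Let \(\Lambda\) be a graph without loops, whose vertices we call
\emph{colours}, and let \(G\) be a group. Let \(\Lambda[G]\) be the
graph whose vertices are the pairs \((c,z)\) of a colour and an element
of \(G\). The pairs \((c,z)\) and \((c',z')\) are adjacent when \(c\) is
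adjacent to \(c'\) and \(zz'=z'z\). The group \(G\) acts by conjugation
on the second coordinate.

\begin{proposition}\label{prop:rtfn}
If \(G\) is finitely generated and residually torsion-free nilpotent,
then \(A(\Lambda[G])\rtimes G\) is residually torsion-free nilpotent.
\end{proposition}

\begin{proof}
It is enough to detect an element \(1\neq a\in A(T)\), where \(T\) is a
finite full subgraph. As in the previous proof, \(T\) remains a full
subgraph of \(\Lambda[\bar G]\) for some torsion-free nilpotent quotient
\(\bar G\) of \(G\). So we may assume that \(G\) is a group of
unitriangular integer matrices.

Let \(\mathcal M\) be the monoid generated by the vertices of
\(\Lambda[G]\), subject to adjacent vertices commuting. Let
\(\mathcal R\) be the completion of \(\mathbb Q[\mathcal M]\) with
respect to word length. The Magnus homomorphism
\(\mu\colon A(\Lambda[G])\to\mathcal R^\times\), \(v\mapsto1+v\), is
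injective~\cite{DK}. Hence some word \(v_1\cdots v_d\), with \(d\geq1\)
and \(v_k=(c_k,z_k)\in T\), has non-zero coefficient in \(\mu(a)\).

\emph{Step 1: unipotent representations.}
For \(D\geq0\), let \(V\) be the space of functions
\(\lambda\colon\mathcal M\to\mathbb Q\) with the following properties.
They vanish on words of length greater than \(d\), and on words
involving a colour which does not occur in \(T\). On the words with any
given sequence of colours, they are polynomials of degree at most \(D\)
in the matrix entries of the letters.

The space \(V\) is finite-dimensional, and its elements extend linearly
to \(\mathcal R\). The semidirect product acts on \(\mathcal R\) by
\((b,g)\cdot u=\mu(b)\,g(u)\), and precomposition with this action
preserves \(V\). Filter \(V\) by the subspaces of functions vanishing
above a given length. On the successive quotients, \(A(\Lambda[G])\)
acts trivially. The group \(G\) acts unipotently, since conjugation by a
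unipotent matrix is a unipotent linear map. By Kolchin's theorem, the
image of the semidirect product in \(\GL(V)\) is torsion-free nilpotent.

It remains to find, for some \(D\), a function \(\lambda\in V\) with
\(\lambda(\mu(a))\neq\lambda(1)\).

\emph{Step 2: a separating function.}
By interpolation, choose a polynomial \(f\) in the entries of \(d\)
matrices which equals \(1\) at \((z_1,\dots,z_d)\) and vanishes at every
other \(d\)-tuple of matrices occurring in \(T\). For \(k<l\) define a
polynomial \(\chi_{kl}(y,y')\) as follows.
\begin{itemize}[leftmargin=2em]
\item If \(c_k\) and \(c_l\) are not adjacent, put \(\chi_{kl}=0\).
\item If \(v_k\) and \(v_l\) are adjacent, put \(\chi_{kl}=1\).
\item Otherwise \(z_kz_l\neq z_lz_k\). Choose a linear functional
\(\theta\) on matrices with \(\theta(z_kz_l-z_lz_k)=1\), and put
\(\chi_{kl}(y,y')=1-\theta(yy'-y'y)\).
\end{itemize}
Consider a word \(u=(b_1,y_1)\cdots(b_d,y_d)\) whose colours are a
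rearrangement of \(c_1,\dots,c_d\). There is a unique permutation
\(\sigma\) with \(b_{\sigma(k)}=c_k\) which preserves the order within
each colour. Put
\[
\lambda(u)=f\bigl(y_{\sigma(1)},\dots,y_{\sigma(d)}\bigr)
\prod_{\substack{k<l\\ \sigma(k)>\sigma(l)}}
\chi_{kl}\bigl(y_{\sigma(k)},y_{\sigma(l)}\bigr),
\]
and let \(\lambda\) vanish on all other words.

Exchange two consecutive letters of \(u\) which are adjacent vertices.
They have different colours, so the tuple \((y_{\sigma(k)})_k\) does not
change. The product gains or loses a single factor, and this factor
equals \(1\). Hence \(\lambda\) is well defined on \(\mathcal M\), and
it lies in \(V\) for large \(D\).

Suppose that the letters of \(u\) lie in \(T\) and \(\lambda(u)\neq0\).
Then \(y_{\sigma(k)}=z_k\) for all \(k\), and \(\sigma\) inverts only
pairs of adjacent vertices. So \(u=v_1\cdots v_d\) in \(\mathcal M\),
and \(\lambda(u)=1\). Therefore \(\lambda(\mu(a))\) is the coefficient
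of \(v_1\cdots v_d\), which is non-zero, whereas \(\lambda(1)=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-kernel}]
We may again adopt Assumption~\ref{ass:standing}. Let \(P^+\leq P\) be
the finite-index normal subgroup in which every strand is an
orientation-preserving loop in every screen. Apply~\eqref{eq:cover} to
the orientation covers of the non-orientable screens. This embeds
\(P^+\) in a product of pure braid groups of orientable surfaces with
boundary. Such groups are residually torsion-free
nilpotent~\cite{BGG,FR}, and hence so is \(P^+\).

The last entry of every label lies in \(P^+\), since boundary circles
preserve orientation. Thus \(\sfG\) is a full subgraph of
\(\Lambda[P^+]\), where the colours are the pairs \((i,\tilde g)\), and
two colours are adjacent when their types are independent. The strands
of a braid \(\beta\in\KG_n(X)\) are null-homotopic in \(X\), and
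therefore in every screen. So \(q(\beta)\in\{1\}\times P^+\). By
Theorem~\ref{thm:embedding},
\[
\KG_n(X)\hookrightarrow A(\Lambda[P^+])\rtimes P^+,
\]
and Proposition~\ref{prop:rtfn} applies. Residually torsion-free
nilpotent groups are bi-orderable.
\end{proof}

Let \(J\subseteq\Z[\BG_n(X)]\) be the two-sided ideal generated by the
elements \(\beta-1\) with \(\beta\in\KG_n(X)\). A braid invariant is of
\emph{finite type} if its linear extension vanishes on a power of \(J\).
For a closed orientable surface of positive genus, these are the
Vassiliev invariants of~\cite{GMP}.

\begin{corollary}\label{cor:vassiliev}
For every finite connected complex \(X\not\cong S^2,\RP^2\), we have
\(\bigcap_dJ^d=0\). Hence finite type invariants separate the braids of
\(X\).
\end{corollary}

\begin{proof}
Let \(\mathfrak a\) be the augmentation ideal of \(\Z[\KG_n(X)]\). As
\(\KG_n(X)\) is normal in \(\BG_n(X)\), we have
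\(J^d=\bigoplus_b\mathfrak a^db\), where \(b\) runs over coset
representatives. For a residually torsion-free nilpotent group,
\(\bigcap_d\mathfrak a^d=0\); see \cite[Ch.~VI]{Passi}.
\end{proof}

\section{Linearity}\label{sec:linear}

\subsection{A criterion for semidirect products}

A function \(\kappa(v,v')\) has \emph{finite rank} if it is a finite sum
of products \(f(v)f'(v')\).

\begin{proposition}\label{prop:criterion}
Let a linear group \(Q\) act on a graph \(\sfG\). Suppose that the
vertices are divided into finitely many \(Q\)-invariant types, with
adjacent vertices of different types. Suppose also that there is a
symmetric, \(Q\)-invariant, real function \(\kappa\geq0\) of finite rank
on pairs of vertices such that
\[
\kappa(v,v')=0\quad\Longleftrightarrow\quad
v\text{ and }v'\text{ are equal or adjacent.}
\]
Then every finitely generated subgroup of \(W(\sfG)\rtimes Q\) is
linear.
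\end{proposition}

\begin{proof}
Let \(t\) be an indeterminate, and let \(E\) be the \(\R(t)\)-vector
space with a basis \((e_v)\) indexed by the vertices. Put
\(\delta(v,v')=1\) if \(v\) and \(v'\) have the same type, and
\(\delta(v,v')=0\) otherwise. Define a symmetric bilinear form and a
linear functional by
\[
\langle e_v,e_{v'}\rangle=\delta(v,v')-t\,\kappa(v,v'),\qquad
\varepsilon(e_v)=1 .
\]
We have \(\langle e_v,e_v\rangle=1\), and adjacent vertices give
orthogonal vectors. So the reflections
\(x\mapsto x-2\langle e_v,x\rangle e_v\) define an action of \(W(\sfG)\)
on \(E\). Letting \(Q\) permute the basis extends it to
\(W(\sfG)\rtimes Q\).

Let \(E_0\) be the intersection of \(\ker\varepsilon\) with the radical
of the form. It has finite codimension, because \(\delta\) and
\(\kappa\) have finite rank. It is preserved by \(Q\) and fixed
pointwise by the reflections. Hence \(E/E_0\) is a finite-dimensional
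representation, and \(\varepsilon\) descends to it.

Let \((w,u)\in W(\sfG)\rtimes Q\) with \(w\neq1\). Choose a reduced word
for \(w\), with set of letters \(T\) and last letter \(v\). For every
sufficiently large real value of \(t\), the form is at most \(-1\) on
all pairs of distinct non-adjacent vertices of \(T\). The span of the
\(e_{v'}\), \(v'\in T\), is then a geometric representation of \(W(T)\)
in the sense of \cite[\S4.2]{BB}. In such a representation, an element
sends the simple root of its last letter to a vector with non-positive
coordinates \cite[Prop.~4.2.5]{BB}. So the polynomial
\(\varepsilon(we_v)\in\R[t]\) is non-positive for large \(t\), and in
particular it is not \(1\). Since \((w,u)\) sends \(e_{u^{-1}v}\) to
\(we_v\), it acts non-trivially on \(E/E_0\).

The direct sum of \(E/E_0\) with a faithful representation of \(Q\) is
therefore a faithful representation over \(\C(t)\). The matrices of a
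finitely generated subgroup have their entries in a finitely generated
subfield, and such a field embeds in \(\C\).
\end{proof}

\subsection{Detecting commutation by traces}

The obvious measure of non-commutation of two matrices,
\(\|xy-yx\|^2\), has finite rank but is not invariant under conjugation.
Traces are invariant, but in general they fail to detect commutation.
For the braids which occur in labels, they do detect it.

\begin{lemma}\label{lem:traces}
Let \(S\) be a screen such that \(\PB_n(S)\) is linear. There is a
function \(\kappa_S\geq0\) of finite rank on
\(\PB_n(S)\times\PB_n(S)\), invariant under simultaneous conjugation,
with the following property. If \(z\) is conjugate to some
\(\zeta_{i,g}\), then \(\kappa_S(z,z')=0\) if and only if \(zz'=z'z\).
\end{lemma}

\begin{proof}
Regard \(\PB_n(S)\) as a subgroup of \(\GL_d(\C)\). For each word \(w\)
in the commutator subgroup of the free group of rank two,
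\(f_w(x,y)=\tr w(x,y)-d\) is a regular function on \(\GL_d(\C)^2\). By
Hilbert's basis theorem, finitely many of them,
\(f_{w_1},\dots,f_{w_s}\), have the same common zeros as the whole
family. Put
\[
\kappa_S(z,z')=\sum_{k=1}^s\bigl|f_{w_k}(z,z')\bigr|^2 .
\]
This is a polynomial in the real and imaginary parts of the entries of
\(z^{\pm1}\) and \((z')^{\pm1}\), so it has finite rank. It is invariant
under conjugation, and it vanishes on commuting pairs.

Conversely, suppose that \(\kappa_S(z,z')=0\), and let \(D\) be the
commutator subgroup of \(\langle z,z'\rangle\). All powers of each
element of \(D\) have trace \(d\). So \(D\) consists of unipotent
matrices, and is nilpotent by Kolchin's theorem. As \(z\) lies in the
normal subgroup \(L_i\), so does \(D\). Since \(L_i\) is free, \(D\) is
cyclic. An element of a free group which normalises a cyclic subgroup
centralises it, so \(z\) commutes with \([z,z']\in D\). Finally
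\(\omega_{i,g}([z,z'])=0\), and Lemma~\ref{lem:centraliser} gives
\([z,z']=1\).
\end{proof}

\subsection{The linearity theorem}

\begin{theorem}\label{thm:linear}
Suppose that \(\pi_1(X)\) is linear, and that every surface piece of
\(X\) has a screen \(S\) for which \(\PB_n(S)\) is linear. Then
\(\BG_n(X)\) is linear.
\end{theorem}

\begin{proof}
Use these screens in Section~\ref{sec:embedding}, so that \(Q\) is
linear. Fix a faithful representation \(\rho_i\) of each
\(\pi_1(X,x_i^0)\). For labels \(v=(i,\tilde g,z)\) and
\(v'=(j,\tilde h,z')\), write
\(c(v,v')=\sum_k\kappa_{S_k}(z_k,z'_k)\), where \(z_k,z_k'\) are the
components in the \(k\)-th screen. Define
\[
\kappa_0(v,v')=
\begin{cases}
c(v,v')&\text{if the types are independent},\\
c(v,v')+\|\rho_i(\gamma^{-1}\gamma')-1\|^2&\text{if the types are equal},\\
1&\text{otherwise}.
\end{cases}
\]
In the second line, \(\|\cdot\|\) is the Frobenius norm, and
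\(\gamma,\gamma'\) are the deck transformations taking a fixed lift of
\(g\) to \(\tilde g\) and \(\tilde h\). The function \(\kappa_0\) is
\(Q\)-invariant. It has finite rank, as there are only finitely many
types.

For independent types, Lemma~\ref{lem:traces} shows that \(\kappa_0\)
vanishes exactly on adjacent pairs. For equal types, it vanishes exactly
when \(\tilde g=\tilde h\) and \(z\) commutes with \(z'\). In that case
\(z_k^{-1}z_k'\) lies in \(L_i\), commutes with \(z_k\) and is killed by
\(\omega_{i,g}\). By Lemma~\ref{lem:centraliser} we get \(z=z'\), and so
\(v=v'\).

Thus \(\kappa(v,v')=\kappa_0(v,v')+\kappa_0(v',v)\) satisfies the
hypotheses of Proposition~\ref{prop:criterion}. The group \(\PB_n(X)\)
is finitely generated, since \(F_n(X)\) has the homotopy type of a
finite complex. By Theorem~\ref{thm:embedding} it is linear. Inducing up
to the finite extension \(\BG_n(X)\) completes the proof.
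\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-reduction}]
Assume (i). By Section~\ref{ssec:known} we may adopt
Assumption~\ref{ass:standing}, and (ii) follows from
Lemma~\ref{lem:screens}, Theorem~\ref{thm:linear} and
Lemma~\ref{lem:converse}. Conversely, (i) is a special case of (ii),
because a compact surface with boundary has free fundamental group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-linear}]
Let \(X\) be flat. By Lemma~\ref{lem:screens}, each screen \(S\) can be
chosen in \(\RP^2\), so that \(S\) or its orientation cover is planar.
The braid groups of a planar surface embed in Artin braid groups, by
regarding the holes as stationary strands. Hence \(\PB_n(S)\) is linear
by~\eqref{eq:cover} and Theorem~\ref{thm:classical}(i). The general
statement now follows from Theorem~\ref{thm:linear} and
Lemma~\ref{lem:converse}.

For the first statement, the cases of Section~\ref{ssec:known} aside, we
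pass to the simple model. If it is simply connected, then every free
edge separates, and every surface piece is a disc with pendant arcs on
its boundary. So it is flat. By \cite[Thm.~1.2]{AP}, a complex other
than \(S^2\) and \(\RP^2\) is planar exactly when \(H_1(\BG_m)\) is
torsion-free for all \(m\). The simple model of a planar complex is
therefore planar, hence flat, and its fundamental group is free.
\end{proof}

\begin{example}[A disc joined to a ball]
Join a disc to a \(3\)-ball by \(k\geq1\) disjoint edges, attached to
the boundary of the disc. The braid groups of the resulting complex
\(X\) contain both the Artin braid groups and the symmetric groups. For
every \(k\) they are residually finite, and \(\KG_n(X)\) is residually
torsion-free nilpotent.

For \(k=1\) the complex is simply connected, so \(\BG_n(X)\) is linear.
For \(k=2\) it is not flat, but the general construction in
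Lemma~\ref{lem:screens} produces a planar complex \(Y\), and
Theorem~\ref{thm:linear} still gives linearity. For \(k\geq3\) the
complex \(Y\) contains the complete bipartite graph
\(\mathsf K_{3,n}\), so these screens have large genus when \(n\) is
large. In that case our argument gives linearity only conditionally on
Theorem~\ref{thm:main-reduction}(i).
\end{example}

\begin{thebibliography}{99}

\bibitem{An} B.~H. An, \emph{Extending Goldberg's exact sequence to braid
groups of graphs and simplicial complexes}, arXiv:2608.14350.

\bibitem{AP} B.~H. An and H.~W. Park, \emph{On the structure of braid
groups on complexes}, Topology Appl. \textbf{226} (2017);
arXiv:1508.03699.

\bibitem{BGG} P.~Bellingeri, S.~Gervais and J.~Guaschi, \emph{Lower
central series of Artin--Tits and surface braid groups}, J. Algebra
\textbf{319} (2008); arXiv:math/0512155.

\bibitem{BN} F.~Berlai and J.~de la Nuez Gonz\'alez, \emph{Linearity of
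graph products}, Proc. Lond. Math. Soc. \textbf{124} (2022), 587--600.

\bibitem{Bigelow} S.~Bigelow, \emph{Braid groups are linear}, J. Amer.
Math. Soc. \textbf{14} (2001), 471--486.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem{CW} J.~Crisp and B.~Wiest, \emph{Embeddings of graph braid and
surface groups in right-angled Artin groups and braid groups}, Algebr.
Geom. Topol. \textbf{4} (2004), 439--472.

\bibitem{DK} G.~Duchamp and D.~Krob, \emph{Partially commutative Magnus
transformations}, Internat. J. Algebra Comput. \textbf{3} (1993),
15--41.

\bibitem{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces},
Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{FR} M.~Falk and R.~Randell, \emph{Pure braid groups and
products of free groups}, Contemp. Math. \textbf{78} (1988), 217--228.

\bibitem{FP} E.~Formanek and C.~Procesi, \emph{The automorphism group of
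a free group is not linear}, J. Algebra \textbf{149} (1992), 494--499.

\bibitem{Genevois} A.~Genevois, \emph{Special cube complexes revisited:
a quasi-median generalisation}, arXiv:2002.01670.

\bibitem{Goldberg} C.~H. Goldberg, \emph{An exact sequence of braid
groups}, Math. Scand. \textbf{33} (1973), 69--82.

\bibitem{GG} D.~L. Gon\c{c}alves and J.~Guaschi, \emph{Embeddings of the
braid groups of covering spaces, classification of the finite subgroups
of the braid groups of the real projective plane, and linearity of braid
groups of low-genus surfaces}, arXiv:0906.2766.

\bibitem{GMP} J.~Gonz\'alez-Meneses and L.~Paris, \emph{Vassiliev
invariants for braids on surfaces}, Trans. Amer. Math. Soc. \textbf{356}
(2004), 219--243.

\bibitem{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes},
Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Koberda} T.~Koberda, \emph{Simultaneous linearity of
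right-angled Artin subgroups of mapping class groups}, arXiv:2612.49802.

\bibitem{Krammer} D.~Krammer, \emph{Braid groups are linear}, Ann. of
Math. \textbf{155} (2002), 131--156.

\bibitem{Needham} A.~Needham, \emph{Residual finiteness of graph wreath
products}, arXiv:2509.11170.

\bibitem{PR} L.~Paris and D.~Rolfsen, \emph{Geometric subgroups of
surface braid groups}, Ann. Inst. Fourier \textbf{49} (1999), 417--472.

\bibitem{Passi} I.~B.~S. Passi, \emph{Group rings and their augmentation
ideals}, Lecture Notes in Math. 715, Springer, 1979.

\bibitem{Sw} J.~\'Swi\c{a}tkowski, \emph{Estimates for homological
dimension of configuration spaces of graphs}, Colloq. Math. \textbf{89}
(2001), 69--79.

\end{thebibliography}

\end{document}
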